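\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\pd}{\partial}
\newcommand{\la}{\mathsf{a}}
\newcommand{\lc}{\mathsf{c}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\disc}{disc}

\title{Consistency-around-a-face-centered-cube:\\ classification of the equations of type Q}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kels obtained fifteen systems of five-point equations that satisfy consistency-around-a-face-centered-cube (CAFCC), and left their classification open. This paper gives a classification when the six face variables are independent and an equation in the type-A position is nondegenerate. No symmetry, parameter dependence, four-leg form, or bound on the degree is assumed. The adjacent corner equations either have a continuous symmetry that fixes the other face variables, or belong to one of twelve of Kels's systems, up to a shear transformation that exists in exactly four cases. If the four lateral face equations are nondegenerate, the whole system is M\"obius equivalent to $A2$, $A3$, or $A4$. New CAFCC systems are also obtained, including some without a four-leg form.
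\end{abstract}

\section{Introduction}

Consistency-around-a-cube is restrictive enough to allow a classification of quad equations. Adler, Bobenko, and Suris (ABS) gave one under assumptions of symmetry and the tetrahedron property \cite{ABS}. They later removed both assumptions for the nondegenerate equations, said to be of type Q \cite{ABS2}. Boll treated degenerate systems with the tetrahedron property \cite{Boll}.

Kels \cite{K1} introduced an analogous condition for five-point equations, called consistency-around-a-face-centered-cube (CAFCC). From the quasi-classical limit of the Yang-Baxter equation he derived fifteen systems that satisfy it, and he posed the classification as an open problem. Later work has dealt with Lax pairs \cite{K2,K3}, algebraic entropy \cite{GK}, hexagonal lattices \cite{K4}, and multicomponent equations \cite{K5}. These papers construct or study examples, and we know of no result in the converse direction.

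The main result here is such a converse. The fourteen equations are allowed to be unrelated to each other, and of any degree in their face variables. We assume that the six face variables are independent, and that one face equation is of type Q. Apart from systems with a continuous symmetry, the adjacent corner equations are then obtained by eliminating a hidden variable between two quad equations. This leads to twelve of the systems of \cite{K1}, and to deformations of four of them. The remaining three systems of \cite{K1} are of the symmetric kind, and lie in families with arbitrary legs. When the four lateral face equations are of type Q, we obtain the analogue of \cite[Theorem 4]{ABS2}.

The use of biquadratics and their normal forms is taken from \cite{ABS2}. The passage from quad equations to five-point equations through three-leg forms is well known \cite{BS,ABS}, and the proof consists of reversing it. Leg forms were deduced from consistency, in a different setting, in \cite{ABS3}.

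The paper is organised as follows. Section \ref{sec:tools} collects facts about pencils and quad polynomials. Section \ref{sec:results} states the classification and gives the new examples. Section \ref{sec:proof} contains the proofs, ending with the explicit cases.

\section{Pencils and quad polynomials}\label{sec:tools}

Variables take values in $\mathbb{P}^1(\C)$, and polynomials are treated as forms of the stated degrees. Thus a factor $x-c$ may have $c=\infty$. The phrase ``up to M\"obius transformations'' allows a separate constant transformation of each variable.

\subsection{Pencils of M\"obius transformations}

A $2\times2$ matrix $M$ is identified with the bi-affine polynomial $\det(q,Mp)$, and with the curve $q=Mp$. For a pencil of such polynomials with basis $k_1,k_2$, put
\[
W(p)=k_1\pd_qk_2-k_2\pd_qk_1,\qquad W'(q)=k_2\pd_pk_1-k_1\pd_pk_2 .
\]
Primes never denote derivatives. Every invertible member carries the vector field $W\pd_p$ to $W'\pd_q$, so $W$ and $W'$ have equal discriminants. Their roots are the coordinates of the base points. In terms of matrices $W=\pm\det(M_1p,M_2p)$, so $W$ vanishes at the kernel of any singular member. If all members have a common kernel, then $W'=0$.

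A pencil $\Pi_u$ that depends rationally on $u$ has a \emph{minimal basis} $M_1(u),M_2(u)$. These are forms of degrees $d_1\le d_2$ that are independent at every $u\in\mathbb{P}^1$ (split the associated vector bundle). Then $W$ and $W'$ have degree $\delta=d_1+d_2$ in $u$. Suppose that $u$ is a rational function of degree $e$ of a variable $\tau$. A member of $\Pi_{u(\tau)}$ whose entries are coprime forms of degree $m$ in $\tau$ can be written as
\begin{equation}\label{deg}
t_1M_1+t_2M_2,\qquad t_1,t_2\ \text{coprime},\qquad \deg t_k=m-ed_k\ \text{ if }t_k\ne0 .
\end{equation}
In particular the pencils have a common member only if $d_1=0$.

\subsection{Quad polynomials}

A \emph{quad polynomial} $T(x_1,x_2,x_3,x_4)$ is irreducible and of degree one in each variable. It has six biquadratics, such as $h_{12}=\pd_3T\,\pd_4T-T\,\pd_3\pd_4T$. A biquadratic is \emph{nondegenerate} if it has no factor that depends on one variable only. On $T=0$, with $x_1$ fixed,
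\begin{equation}\label{three}
\frac{dx_2}{h_{12}}+\frac{dx_3}{h_{13}}+\frac{dx_4}{h_{14}}=0 .
\end{equation}
The three denominators therefore have a common discriminant $r(x_1)$.

\begin{lemma}\label{quad}
Let $T$ be a quad polynomial.
\begin{enumerate}
\item[(a)] If $x_1-c$ divides $h_{12}$, then for $k=3$ or $k=4$ some $x_k-c'$ divides both $h_{34}$ and $h_{2k}$. Hence $h_{12}$ is nondegenerate if and only if $h_{34}$ is.
\item[(b)] If $h_{12}$ is nondegenerate, the two coefficients of $T$ with respect to $x_4$ form a minimal basis of degrees $(1,1)$ in $x_1$. The ratio $h_{13}/h_{12}$ then determines $T$, up to a factor and a M\"obius transformation of $x_4$.
\item[(c)] Suppose that a dense part of $T=0$ is covered by products $\Gamma\times\Gamma'$ of curves in the $(x_1,x_2)$- and $(x_3,x_4)$-planes. Then $T=k_1(x_1,x_2)l_1(x_3,x_4)+k_2(x_1,x_2)l_2(x_3,x_4)$.
\end{enumerate}
\end{lemma}

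\begin{proof}
(a) At $x_1=c$, the coefficient matrix of $T$ in $x_3,x_4$ is singular for all $x_2$. So $T|_{x_1=c}$ has a factor $x_k-c'$, with $k=3$ or $4$. Then $T|_{x_k=c'}$ has the factor $x_1-c$, which gives the claim.

(b) If the coefficients were dependent at $x_1=c$, then $x_1-c$ would divide $h_{12}$. By \eqref{three}, the ratio determines the level curves of $x_4$, hence the pencil. A minimal basis of degrees $(1,1)$ is unique up to a constant matrix.

(c) The map $(x_3,x_4)\mapsto[T(\cdot,\cdot,x_3,x_4)]$ is constant along each generic $\Gamma'$. It is a linear projection of a smooth quadric, and such a projection is generically finite if its rank is at least three.
\end{proof}

We use the following normal forms \cite[Theorem 2 and Section 5]{ABS2}. Let $h(x,y)$ be nondegenerate. After scaling $h$ and a M\"obius transformation of $x$, its discriminant $r(x)$ is one of
\begin{equation}\label{rs}
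4x^3-g_2x-g_3\ \ (\text{distinct roots}),\qquad x^2-1,\qquad x^2,\qquad x,\qquad 1,\qquad 0 .
\end{equation}
Once $r$ has this form, a M\"obius transformation of $y$ alone turns $h$ into a biquadratic of $Q4$, $Q3_{(1)}$, $Q3_{(0)}$, $Q2$, $Q1_{(1)}$, or $Q1_{(0)}$, respectively. Equivalently,
\begin{equation}\label{leg}
dy/h=r(x)^{-1/2}\,d\log\la(x;y;\alpha,\beta)
\end{equation}
for some parameters $\alpha,\beta$, where $\la$ is the corresponding type-A leg of \cite{K1}. For $r=0$, read $d\la$ on the right. Interchanging $\alpha$ and $\beta$ changes the sign of \eqref{leg}. For the ABS polynomials of type Q, the three terms of \eqref{three} have parameters $(\alpha,\beta)$, $(\beta,\gamma)$, $(\gamma,\alpha)$.

\section{Face-centered quad equations and CAFCC}\label{sec:results}

\subsection{The fourteen equations}

A \emph{face-centered quad equation} is $E(x;y_1,y_2,y_3,y_4)=0$, where $E$ is irreducible, of degree one in each $y_k$, and of any degree $n$ in the face variable $x$. We say that it is of \emph{type Q} if $n\geq2$ and none of its six biquadratics $h_{kl}(y_k,y_l;x)$, as forms of degrees $(2,2,2n)$, has a factor that depends on one variable only. The type-A equations of \cite{K1} are of type Q, since each $h_{kl}$ is a product of two nondegenerate biquadratics.

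Label the faces of the cube by $a,b,u_i,v_j$ and its corners by $p_{ij},q_{ij}$, where $i,j\in\{0,1\}$. The fourteen equations, which need not be related, have the arguments
\[
\begin{array}{lll}
(a;p_{00},p_{01},p_{10},p_{11}),&(u_i;p_{i0},q_{i0},p_{i1},q_{i1}),&(p_{ij};a,u_i,v_j,q_{ij}),\\[2pt]
(b;q_{00},q_{01},q_{10},q_{11}),&(v_j;p_{0j},q_{0j},p_{1j},q_{1j}),&(q_{ij};b,u_i,v_j,p_{ij}).
\end{array}
\]
In the notation of \cite{K1},
\begin{gather*}
(a,b,u_0,u_1,v_0,v_1)=(y_2,z_2,y_1,z_1,y_3,z_3),\\
(p_{00},p_{01},p_{10},p_{11})=(y_0,x_b,x_d,x_c),\qquad (q_{00},q_{01},q_{10},q_{11})=(x_f,x_a,x_e,z_0).
\end{gather*}
Thus the type-A equations of a mixed system are centered at $u_0$ and $u_1$. The system satisfies \emph{CAFCC} if it has a solution in the field of rational functions of the six initial variables $p_{00},a,u_0,v_0,p_{01},p_{10}$.

The pair of equations centered at $p_{ij}$ and $q_{ij}$ will be called the \emph{corner} $(i,j)$. Indices are dropped when only one corner is involved. In the systems of \cite{K1}, a corner depends on one component $\alpha$ of $\boldsymbol\alpha$, one component $\beta$ of $\boldsymbol\beta$, and on $\gamma_1,\gamma_2$. It consists of
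\begin{equation}\label{kels}
\la(p;u;\gamma_2,\alpha)\,\lc(p;v;\beta,\gamma_1)=\la(p;q;\gamma_2,\gamma_1)\,\lc(p;a;\beta,\alpha)
\end{equation}
(or its additive version), and the image of this equation under $(p,a,\gamma_2)\leftrightarrow(q,b,\gamma_1)$. Here $\lc$ is the type-C leg, and $\lc=\la$ for a type-A equation used on its own.

\subsection{The classification}

Call a pair of quad polynomials $T(a,u,w,p)$, $T'(b,u,w,q)$, with biquadratics $h$ and $h'$, \emph{admissible} if
\begin{itemize}
\item $h_{pu}$ and $h'_{qu}$ are nondegenerate, and $h_{uw}=h'_{uw}$;
\item neither $h_{ap}$ nor $h'_{bq}$ is a product of polynomials in one variable.
\end{itemize}
The M\"obius maps that carry $h_{pw}\pd_p$ to $h'_{qw}\pd_q$ form a pencil $\Lambda_w$. Let $N_1,N_2$ be a minimal basis, written as polynomials in $p,q,w$. A \emph{connecting polynomial} is
\begin{equation}\label{S}
S=\begin{cases}vN_1+N_2&\text{if the degrees of the basis are }(1,1),\\ k(v,w)N_1+N_2&\text{if they are }(0,1),\end{cases}
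\end{equation}
where $k$ is any bi-affine polynomial with $\pd_vk\ne0$. For other degrees there is none. A change of $k$ will be called a \emph{shear}.

In the next three theorems the system satisfies CAFCC, and its six face variables are algebraically independent. Independence is automatic if the corner equations are nonlinear in their face variables (Section \ref{sec:first}).

\begin{theorem}\label{T1}
Suppose that the equation centered at $u_i$ is of type Q. Then it is quadratic in $u_i$, and each corner $(i,j)$ is of exactly one of the following two kinds.
\begin{enumerate}
\item[(I)] Both equations are invariant under the flow of $\Phi(u)\pd_u+R(p)\pd_p+R'(q)\pd_q$, where $\Phi,R,R'$ are nonzero quadratics with constant coefficients.
\item[(II)] Up to a M\"obius transformation of $v$, the equations are
\begin{equation}\label{res}
\Res_w(T,S)=0,\qquad \Res_w(T',S)=0,
\end{equation}
for an admissible pair $T,T'$ and a connecting polynomial $S$.
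\end{enumerate}
Conversely, every pair \eqref{res} is a corner of such a system.
\end{theorem}

\begin{theorem}\label{T2}
Up to M\"obius transformations, the admissible pairs are those of the twelve systems in Table \ref{tab}, where $\gamma_1=\gamma_2$ is allowed and means $T'=T$. In the first eight cases, a corner of kind (II) has $\gamma_1\neq\gamma_2$ and is a corner of the listed system. In the last four cases it is determined by the pair up to a shear, and all shears occur.
\end{theorem}

\begin{table}[htb]
\centering
\begin{tabular}{c|c|c}
$h_{ap}$&System of \cite{K1}&Shears\\ \hline
nondegenerate&$A4$, $A3_{(1)}$, $A3_{(0)}$, $A2_{(1;1)}$, $A2_{(1;0)}$, or $A2_{(0;0)}$ alone&no\\
$a^2-2ap+1$&$A3_{(1)}$, $B3_{(1/2;1/2;0)}$, $C3_{(1/2;1/2;0)}$&no\\
$a^2-p$&$A2_{(1;1)}$, $B2_{(1;1;0)}$, $C2_{(1;1;0)}$&no\\
$p^2-2ap+1$&$A3_{(0)}$, $B3_{(1/2;0;1/2)}$, $C3_{(1/2;0;1/2)}$&yes\\
$p^2-a$&$A2_{(1;0)}$, $B2_{(1;0;1)}$, $C2_{(1;0;1)}$&yes\\
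$ap-1$&$A3_{(0)}$, $B3_{(1;0;0)}$, $C3_{(1;0;0)}$&yes\\
$a+p$&$A2_{(1;0)}$, $B2_{(1;0;0)}$, $C2_{(1;0;0)}$&yes\\ \hline
\end{tabular}
\caption{The twelve cases. The first line contains six of them.}\label{tab}
\end{table}

\begin{theorem}\label{T3}
\begin{enumerate}
\item[(a)] In Theorem \ref{T1}, suppose that the corner $(i,0)$ is of kind (II) with $\gamma_1\ne\gamma_2$. Then the five equations centered at $u_i,p_{i0},q_{i0},p_{i1},q_{i1}$ belong to a single system of Table \ref{tab}, up to M\"obius transformations and shears.
\item[(b)] Suppose that the equations centered at $u_0,u_1,v_0,v_1$ are of type Q. Then, up to M\"obius transformations, all fourteen equations are given by one of the six type-A equations of Table \ref{tab}, with the parameters arranged as in \cite{K1}.
\end{enumerate}
\end{theorem}

\subsection{New examples of equations that satisfy CAFCC}\label{sec:ex}

In each example we construct a six-parameter solution of the fourteen equations, which proves CAFCC.

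\paragraph{Sheared systems.}
For nonzero constants $\lambda_j,\mu_j$, define $p_{ij}$, $q_{ij}$, and $v_j$ in terms of $a,b,u_i,w_j$ by
\[
p=u+\lambda\frac{u+w}{a-w},\qquad q=u+\mu\frac{u+w}{b-w},\qquad q+w+k(v,w)(p-q)=0 .
\]
Direct substitution gives
\begin{gather*}
p+a+\lambda=(u+a)\frac{a-w+\lambda}{a-w},\qquad
\frac{(p-u+\lambda)(q-u)}{(p-u)(q-u+\mu)}=\frac{a+u}{b+u},\\
\frac{p+w}{q+w}=\frac{(a-w+\lambda)(b-w)}{(a-w)(b-w+\mu)} .
\end{gather*}
The first identity gives the equation at $a$, and the one at $b$ is similar. The second gives the equation at $u_i$, which is $A2_{(1;0)}$ when $\lambda_0-\mu_0=\lambda_1-\mu_1$. The third shows that $v_j$ does not depend on $i$, and eliminating $w_j$ gives the equation at $v_j$. For $k=v$ the corner equations are
\begin{equation}\label{new}
\begin{split}
(1-v)(p-q)(p-u+\lambda)&=(p-u)(p+a+\lambda),\\
v(q-p)(q-u+\mu)&=(q-u)(q+b+\mu),
\end{split}
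\end{equation}
and the equation at $v_j$ is
\[
v_j(p_{0j}-p_{1j})+(1-v_j)(q_{0j}-q_{1j})=0 .
\]
This system is not among the fifteen: the roots of the biquadratics are constant at $v_j$, but not at $a$.

For $k=vw$, the biquadratic in $(a,u)$ of the equation at $p$ has the irreducible factor $(p-u)(a+\lambda)-\lambda p$. A four-leg form would make this biquadratic split over $\overline{\C(p)}$. So CAFCC does not imply a four-leg form for the corner equations.

\paragraph{A further type-A equation.}
The equation
\begin{equation}\label{A1}
\frac{(x-x_a)(x-x_d)}{(\alpha_2-\beta_1)(\alpha_1-\beta_2)}=\frac{(x-x_b)(x-x_c)}{(\alpha_2-\beta_2)(\alpha_1-\beta_1)}
\end{equation}
has all the symmetries of type A and satisfies CAFCC on its own. To see this, define $p,q$ at each corner by the following identity in $z$:
\[
\lambda(z-a)(z-q)+(1-\lambda)(z-b)(z-p)=(z-u)(z-v),\qquad
\lambda=\frac{(\gamma_2-\alpha)(\beta-\gamma_1)}{(\gamma_2-\gamma_1)(\beta-\alpha)} .
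\]
Note that $1-\lambda$ is $\lambda$ with $\gamma_1\leftrightarrow\gamma_2$. Setting $z=p$ or $q$ gives the corner equations. Setting $z=a,b,u$, or $v$ and comparing the corners gives the face equations. Toda-type equations with such legs are known \cite{Adler}, but \eqref{A1} is not in the list of \cite{K1}. It is not of type Q.

\paragraph{Symmetric systems.}
Let $\ell_j,\ell_j',\ell_j''$ be arbitrary M\"obius functions, and take the corners
\[
v=a\,\ell_j(q/p)\,\ell_j'(u/p),\qquad v=b\,\ell_j(q/p)\,\ell_j''(u/q).
\]
At $u_i$ require that $\ell_j'(u/p)/\ell_j''(u/q)$ be the same for $j=0,1$. At $a,b,v_0,v_1$ use the equation $D4$, so that $(u_1,p_{1j},q_{1j})$ is $p_{10}/p_{00}$ times $(u_0,p_{0j},q_{0j})$. Then CAFCC holds. Taking the legs of $A3_{(0)}$ for $\ell_j',\ell_j''$ gives corners of kind (I), with $\ell_j$ still arbitrary.

\subsubsection{Remarks}

\begin{enumerate}
\item The three systems of \cite{K1} with type-B equation $D1$ or $D4$ are of kind (I). The last example shows that, for this kind, CAFCC need not restrict the legs.
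\item In the first example, CAFCC also holds for $\lambda_0-\mu_0\ne\lambda_1-\mu_1$. The equation at $u_i$ is then cubic in $u_i$, and its biquadratics vanish at $u_i=\infty$. So factors $x-c$ must be excluded in the definition of type Q.
\item Independence of the face variables does not follow from type Q. In the last example put $b=a$, and use $v(q-2u)=a(p-u)$ for both corner equations. At $u_i$ one may then use any quad polynomial in the four ratios $p_{ij}/u_i$, $q_{ij}/u_i$. Generic ones with terms of total degrees $1,2,3$ are of type Q.
\end{enumerate}

\section{Quad equations from CAFCC}\label{sec:proof}

\subsection{Face equations to pencils}\label{sec:first}

Suppose that four variables of an equation, including its face variable, belong to a set of free generators of the field. Then the fifth may be exchanged for any of the other three corner variables. The exchanges $v_0\to q_{00}\to q_{01}\to v_1$ and $p_{10}\to p_{11}$ move the initial data from $p_{00}$ to $p_{01}$. The exchanges $a\to q_{00}$, $p_{01}\to q_{01}$, $p_{10}\to q_{10}$, $p_{00}\to b$ move them to $q_{00}$. Hence CAFCC is invariant under the symmetries of the labelling, and each equation is the only relation among its five variables.

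For a corner, put $F=\C(p,q,u,v)$. Then $a\in F$ is a M\"obius function of each of $q,u,v$, and $b\in F$ is a M\"obius function of each of $p,u,v$. If $a,b,u,v$ are dependent, then $\C(a,u,v)=\C(b,u,v)$, because both fields are algebraically closed in $F$. In that case $a$ is a M\"obius function of $b$, hence of $p$, and the equation at $p$ is linear in $p$. This proves the criterion for independence stated before Theorem \ref{T1}.

From now on $a,b,u,v$ are independent. We use them as local coordinates near a generic point, and write $p_u$, $f_a$, and so on, for partial derivatives.

\begin{lemma}\label{pencils}
Each corner has the following properties.
\begin{enumerate}
\item[(a)] There is a pencil $\Pi_u$ such that $q=Mp$, where $M=fM_1(u)+M_2(u)$, $f_v=0$, and $f_a,f_b\ne0$. Likewise $q=Np$, where $N$ is independent of $u$ and lies in a pencil $\tilde\Pi_v$, with parameter $g$.
\item[(b)] There are quadratics $R(p)$ over $\C(a)$ and $R'(q)$ over $\C(b)$ such that
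\begin{equation}\label{flow}
p_u=\xi:=R(p)/\Phi,\qquad q_u=\xi':=R'(q)/\Phi',
\end{equation}
where $\Phi,\Phi'$ depend only on $a,b,u$. Up to a factor in $\C(a)$, the function $\Phi$ is the same for $j=0,1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Fix $a,b,u_i$. As $v_0$ and $v_1$ vary, the points $(p_{i0},q_{i0})$ and $(p_{i1},q_{i1})$ move independently along curves. Apply Lemma \ref{quad}(c) to the equation at $u_i$. The first curve is a member of the resulting pencil, so $f_v=0$. Also $F=\C(a,u,f,p)=\C(b,u,f,p)$, so $f_a,f_b\neq0$. The argument for $N$ is the same.

(b) By (a), $p_v=0$ would imply $q_v=0$, contrary to $v\in\C(p,q,u,a)$. So $p_v\neq0$, and likewise $p_u\ne0$. Varying $u_0$ and $u_1$, Lemma \ref{quad}(c) applies to the equation at $a$. The pencil in $(p_{i0},p_{i1})$ gives
\[
\pd_{u_i}p_{i0}/R_{i0}(p_{i0})=\pd_{u_i}p_{i1}/R_{i1}(p_{i1}),
\]
with quadratics $R_{ij}$ over $\C(a)$. The left side is independent of $v_1$ and the right side of $v_0$. The equation at $b$ gives the claim for $q$.
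\end{proof}

Since $F=\C(a,u,f,p)$, the elements of $F$ that are independent of $v$ form the field
\begin{equation}\label{field}
\C(a,u,f)=\C(b,u,f).
\end{equation}
Similarly, those independent of $u$ form $\C(a,v,g)$.

Now let the equation at $u_i$ be of type Q, and of degree $n$. In the minimal bases of the two corners it is a bilinear form with a polynomial matrix $G(u)$. Two of its biquadratics are $\pm\det G\cdot W_0W_1$ and $\pm\det G\cdot W_0'W_1'$, where the index is $j$. Therefore $\det G$ is constant, $\delta_0+\delta_1=2n\ge4$, and
\begin{equation}\label{nd}
W\text{ and }W'\text{ have no factor that depends on one variable only.}
\end{equation}
We shall analyse a corner with $\delta\ge2$, and find in each case that $\delta=2$. One of the two corners has $\delta\geq2$, and then so does the other. This gives $n=2$.

\subsection{Dependence on the face variable}

Fix generic $a,b$ and base values $u^0,v^0$. Integrating \eqref{flow} gives
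\begin{equation}\label{conj}
p(u,v)=D(u)\,p(u^0,v),\qquad q(u,v)=D'(u)\,q(u^0,v),\qquad M(u)=D'(u)M(u^0)D(u)^{-1},
\end{equation}
where $D$ and $D'$ belong to the one-parameter groups generated by $R\pd_p$ and $R'\pd_q$. Each group is an open part of a pencil of matrices. The singular members of that pencil have the roots of $R$, or of $R'$, as their kernels and images.

Put $\tau=p(u,v^0)$. Then $D$ is represented by a matrix linear in $\tau$. So is $D'$, because $q(u,v^0)=N\tau$. Moreover $u\in\C(p,q,a,v)$ is a rational function of $\tau$, of some degree $e$.

\begin{lemma}\label{conic}
We have $e=1$ and $\delta\le3$, and the matrix $D'M(u^0)\adj D$ never vanishes.
\end{lemma}

\begin{proof}
After removing common factors this matrix has degree $m\le2$ in $\tau$. In \eqref{deg} both $t_k$ are nonzero, since $f=t_1/t_2$, and so $ed_2\le m$. Recall that $\delta\geq2$. If the lemma fails, either $(d_1,d_2)=(1,1)$ with $m=e$, or $(d_1,d_2)=(2,2)$ with $m=2$ and $e=1$. In both cases $f$ is independent of $u$. The family $\{fM_1(u)+M_2(u)\}_u$ then depends on $a,b$ only through $f$. Note that a quantity algebraic over both $\C(f)$ and $\C(a)$, or over both $\C(f)$ and $\C(b)$, is constant.

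Suppose that $m=1$. Then $D'M(u^0)\adj D$ vanishes somewhere, so $M(u^0)$ maps a root $a_1$ of $R$ to a root $b_1$ of $R'$. By \eqref{conj}, $(a_1,b_1)$ lies on every curve of the family. It is therefore algebraic over $\C(f)$, hence constant. It is then a base point of every $\Pi_u$, contrary to \eqref{nd}.

Suppose that $m=2$. A root $a_1$ of $R$ is the kernel of one of the finitely many singular matrices of the family, say at $u=u_*$. So $a_1$ is constant, and so is $u_*$, because $W(a_1,u_*)=0$. Now $(fM_1+M_2)(u_*)$ kills $a_1$ for all $f$. This gives $W'(\cdot,u_*)=0$, contrary to \eqref{nd}.
\end{proof}

Thus $p$ is a M\"obius function of $u$, which carries $\Phi\pd_u$ to $R\pd_p$. So $\Phi$ is a quadratic in $u$, proportional to $\det D$, and $\disc\Phi=\disc R$. The matrix $(t_1M_1+t_2M_2)D$ is divisible by $\det D$, and $t_1,t_2$ are coprime. Hence for every constant vector $p^0$,
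\begin{equation}\label{contact}
W\bigl(D(u)p^0,u\bigr)\equiv0\pmod{\det D(u)} .
\end{equation}
In particular the roots $u_*$ of $\Phi$ correspond to the roots $a_1$ of $R$, with $W(a_1,u_*)=0$. By \eqref{nd}, $u_*$ is algebraic over $\C(a)$, and it is constant exactly when $a_1$ is. The same statements hold for $q,b,R',\Phi'$.

We refer to the case where $W$ has a repeated factor as the \emph{double case}. There $\delta=2$, by \eqref{nd} and Lemma \ref{conic}. After M\"obius transformations, $W=(p-u)^2$ and $W'=(q-u)^2/\sigma$ for a constant $\sigma$. Every invertible $M\in\Pi_u$ fixes $u$, with multiplier $\sigma$. By \eqref{contact}, $\Phi=R(u)/\kappa$ and $\Phi'=R'(u)/\kappa'$, where $\kappa,\kappa'$ depend on $a,b$. Differentiating $M(u)u=u$ with \eqref{conj} gives
\begin{equation}\label{kap}
1-\kappa'=\sigma(1-\kappa).
\end{equation}

In all cases, define the quadratic in $p$
\[
\nabla W=\frac{\pd W}{\pd u}+\xi\frac{\pd W}{\pd p}-W\frac{\pd\xi}{\pd p},
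\]
which is the coefficient of $[\pd_u+\xi\pd_p,\,W\pd_p]$. Define $\nabla W'$ similarly. It is immediate that $\nabla W$ is proportional to $W$ if and only if the roots of $W$ are trajectories of \eqref{flow}.

\begin{lemma}\label{nabla}
\begin{enumerate}
\item[(a)] $M$ carries the pair of vector fields $(W,\nabla W)$ to $(W',\nabla W')$. If $\nabla W$ is not proportional to $W$, this determines $M$.
\item[(b)] If $\nabla W$ is proportional to $W$, then $R$ and $R'$ have constant roots.
\item[(c)] Suppose that $R$ has constant roots, so that $\xi=\kappa(a,b)\,\xi_0(p,u)$ with $\xi_0$ independent of $a,b$. Then $\disc\nabla W$ is a polynomial of degree exactly two in $\kappa$ over $\C(u)$. If $\kappa$ is not constant, $\nabla W$ is not proportional to $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The map $(u,p)\mapsto(u,Mp)$ carries $\pd_u+\xi\pd_p$ to $\pd_u+\xi'\pd_q$, and $W\pd_p$ to $W'\pd_q$. Only the identity of $PGL_2$ fixes two independent elements of $\mathfrak{sl}_2$.

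(b) Suppose that $W$ has distinct roots $p_\pm(u)$, which are trajectories. Then $p_-=\gamma p_+$, for some $\gamma\ne1$ in the group generated by $R\pd_p$. This $\gamma$ does not depend on $a$, and its fixed points are the roots of $R$. The same applies to $R'$, by (a). In the double case $p=q=u$ is a trajectory. By \eqref{conj}, the multiplier of $M(u)$ at $u$ is then a constant times $R'(u)/R(u)$. It equals $\sigma$, so $R$ and $R'$ have the same roots, which must be constant.

(c) The coefficient of $\kappa^2$ is a nonzero multiple of the discriminant of $R\,\pd_pW-W\pd_pR$. This is proportional to the resultant of $R$ and $W$, which is nonzero by \eqref{nd}. If a root of $W$ is a trajectory, its differential equation determines $\kappa$.
\end{proof}

The next lemma separates the dependence on $a$ from the dependence on $b$.

\begin{lemma}\label{sep}
If $R'$ has a nonconstant root, then $\Phi'_a=0$. If $R$ has a nonconstant root, then $\Phi_b=0$.
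\end{lemma}

\begin{proof}
By symmetry it suffices to prove the first claim. The roots and the discriminant of $\Phi'$ are independent of $a$. This is enough if the roots are distinct.

Otherwise $R'=(q-y)^2$ and $\Phi'=(u-u_*)^2/\kappa'$, where $y=y(b)$ is nonconstant. The trajectories pass through $(q,u)=(y,u_*)$ with slope $1/\kappa'$. If $W'$ has no repeated factor, this is a smooth point of $W'=0$. By \eqref{contact} the trajectories are tangent to the curve there, so $\kappa'$ is independent of $a$.

It remains to show that $\kappa$ is constant in the double case. Suppose not. By \eqref{kap} and the equality of discriminants, $R$ and $R'$ have double roots $x(a)$ and $y(b)$. We may take both to be finite. Parametrise the trajectories by the point $w$, other than $x$, at which $p=u$. At this point also $q=u$, and so
\begin{equation}\label{double}
\frac1{p-x}=\frac{\kappa}{u-x}+\frac{1-\kappa}{w-x},\qquad
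\frac1{q-y}=\frac{\kappa'}{u-y}+\frac{1-\kappa'}{w-y}.
\end{equation}
With $\hat z=1/(z-w)$, elimination of $u$ shows that $N$ is given by
\begin{equation}\label{N}
\kappa\hat p-\kappa'\hat q=(\kappa-1)(\hat x-\sigma\hat y).
\end{equation}

Suppose first that $\sigma\ne1$. The fixed point $w$ of $N$ and its multiplier $\kappa'/\kappa$ are independent functions, and $N$ depends on only two parameters $v,g$. So $\hat x-\sigma\hat y$ is algebraic over $\C(w,\kappa)$. Looking at its poles in $w$, both $x$ and $y$ are constant along the level curves of $\kappa$. Since $y(b)$ is nonconstant, $\kappa$ depends only on $b$, and $x$ is constant. By \eqref{double}, $M$ is then independent of $a$, contrary to $f_a\ne0$.

Now suppose that $\sigma=1$. Then every $N$ is parabolic. A line of matrices in the cone $\operatorname{tr}^2=4\det$ passes through the identity, so the fixed point $w$ depends only on $v$. Put $\nu=\kappa/(\kappa-1)$. By \eqref{N}, and the symmetry $(u,\kappa)\leftrightarrow(w,1-\kappa)$ of \eqref{double}, the parameters of the two pencils may be taken as
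\[
f=\frac1{p-u}-\frac1{q-u}=\frac{\nu(y-x)}{(x-u)(y-u)},\qquad
g=\frac1{p-w}-\frac1{q-w}=\frac{\nu^{-1}(y-x)}{(x-w)(y-w)} .
\]
Fix generic $a,u$. By \eqref{field}, $y$ and $\nu$ are rational functions of $f$. Where $y=u$, the factor $\nu(y-x)$ is finite and nonzero, because it is an algebraic function of $a,y$ alone. So $y-u$ has a single simple zero, at $f=\infty$. Thus $f$ is a M\"obius function of $y$, and $\nu(y-x)$ is a polynomial of degree at most one in $y$. The same argument with $g$ applies to $\nu^{-1}(y-x)$. Hence $\nu$ depends only on $a$. By \eqref{double}, $p$ is then a function of $a,u,v$, whereas the equation at $p$ involves $q$. This is a contradiction.
\end{proof}

\subsection{Corners of kind (I)}

Suppose that both $R$ and $R'$ have constant roots. Normalise them to have constant coefficients, and write $\Phi=\Phi_0(u)/\kappa$ and $\Phi'=\Phi_0'(u)/\kappa'$. We have $\disc\nabla W=\disc\nabla W'$. By Lemma \ref{nabla}(c), either $\kappa,\kappa'$ are both constant, or they are nonconstant and algebraically dependent over $\C(u)$. In the second case $M$ is determined by $\kappa,\kappa',u$. So in both cases $\kappa,\kappa'$ are algebraic over $\C(f,u)$.

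The ratio $q_u/p_u$ is therefore algebraic over $\C(p,q,u)$. It is also the slope of $N$, which lies in $\C(p,q,v)$. So it is a function of $p,q$ alone, and the same is true of $\Phi/\Phi'$. The latter is independent of $v$. If it were nonconstant, its level curves would make $\Pi_u$ independent of $u$, contrary to \eqref{nd}. After rescaling $R'$ we thus have $\Phi'=\Phi$.

If $\kappa$ is nonconstant, the discriminants vanish, and we may choose coordinates with $R=R'=\Phi_0=1$. By \eqref{conj}, a base point $(p_+(u),q_+(u))$ of $\Pi_u$ satisfies
\[
q_+-\kappa(u-u^0)=M(u^0)\bigl(p_+-\kappa(u-u^0)\bigr).
\]
Letting $u\to\infty$ with $\kappa$ generic shows that $M(u^0)$ fixes $\infty$. Then $(\infty,\infty)$ is a base point of every $\Pi_u$, contrary to \eqref{nd}.

So $\kappa$ is constant, and \eqref{flow} is the symmetry in (I). Since $M$ depends on $a$, Lemma \ref{nabla}(a) shows that the roots of $W$ are trajectories. They are thus M\"obius functions of $u$, and $\delta=2$. Conversely, a symmetry as in (I) must be a multiple of the flow \eqref{flow}, and so it forces $R$ and $R'$ to have constant roots.

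\subsection{Corners of kind (II)}

Suppose now that $R'$, say, has a nonconstant root. By Lemmas \ref{nabla} and \ref{sep}, $M$ is determined by the pairs $(W,\nabla W)$ and $(W',\nabla W')$, and the second pair is independent of $a$. If $R$ had constant roots, Lemma \ref{nabla}(c) would make $\kappa$, and hence $M$, independent of $a$. So $R$ also has a nonconstant root, and $\Phi_b=0$.

\paragraph{The hidden variable.}
The element $\xi\in F$ is algebraic over $\C(a,u,p)$, and so belongs to that field. Likewise $\xi'\in\C(b,u,q)$. By Lemma \ref{nabla}(a), $M=M(a,b,u)$ is rational, and for generic constants $a^0,b^0$,
\begin{equation}\label{pex}
M(a,b,u)=M(a^0,b,u)\,M(a^0,b^0,u)^{-1}M(a,b^0,u).
\end{equation}
Now $f\in\C(a,b,u)$, and \eqref{field} shows that $f$ is a M\"obius function of $a$ and of $b$. Define
\[
P=M(a,b^0,u)^{-1}D'(b^0,u),\qquad P'=M(a,b,u)P,\qquad w=P^{-1}p .
\]
Then $P$ has degree one in $a$. By \eqref{pex}, $P'$ is independent of $a$ and has degree one in $b$. By \eqref{conj}, $P=D(a,u)P|_{u^0}$ and $P'=D'(b,u)P'|_{u^0}$. So both have degree one in $u$, and $w$ is independent of $u$. The relations $p=Pw$ and $q=P'w$ therefore define quad polynomials $T(a,u,w,p)$ and $T'(b,u,w,q)$, and $F=\C(a,b,u,w)$.

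As $a$ varies, $M$ runs through $\Pi_u$. So $(\pd_aP)P^{-1}$ is a multiple of $W\pd_p$, and by \eqref{three} $h_{pu}$ is proportional to $W$ over $\C(u)$. By \eqref{nd}, $W$ divides $h_{pu}$. Hence $\delta=2$, and we may scale $T,T'$ so that $h_{pu}=W$ and $h'_{qu}=W'$. The map $P$ carries $-h_{uw}\pd_w$ to $W\pd_p$, and $P'=MP$ carries $-h'_{uw}\pd_w$ to $W'\pd_q$. So $h_{uw}=h'_{uw}$. Finally, $h_{ap}$ and $h'_{bq}$ are proportional to $R$ and $R'$. The pair $T,T'$ is thus admissible.

\paragraph{The connecting polynomial.}
The map $N$ is obtained by eliminating $u$ between $T$ and $T'$. By \eqref{three} it belongs to $\Lambda_w$, say $N=tN_1+N_2$, and $t$ is a M\"obius function of $a$ for fixed $b,w$.

The pencil $\Lambda_w$ is not constant. Indeed, at a suitable root $w$ of $h_{aw}$, the map $u\mapsto p$ is singular and its image is a nonconstant root $a_1$ of $R$. The map $u\mapsto q$ is invertible there, because $h'_{bw}$ is nondegenerate by Lemma \ref{quad}(a). So $N$ has singular limits with infinitely many different kernels $a_1$, which is impossible in a single pencil with invertible members.

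Consequently the ratios of the entries of $N$ generate a field of transcendence degree two. It is contained in both $\C(t,w)$ and $\C(g,v)$. These two fields are algebraically closed in $F=\C(t,w,b,u)=\C(g,v,a,p)$, and so
\begin{equation}\label{equal}
\C(t,w)=\C(g,v).
\end{equation}

For fixed $v$, the matrix $N$ is linear in $g$, and $w$ is a rational function of $g$. This function is nonconstant, since otherwise $T=0$ would relate $a,u,v,p$. Apply \eqref{deg} to $\Lambda_w$ with $m=1$. It shows that $w$ has degree one in $g$, and that the minimal basis has degrees $(1,1)$ or $(0,1)$. In the first case $t\in\C(v)$. In the second, $t$ is a polynomial of degree at most one in $w$ over $\C(v)$. By \eqref{equal}, $t$ is a M\"obius function of $v$. After a M\"obius transformation of $v$, the relation $q=Np$ becomes $S=0$, with $S$ as in \eqref{S}.

The polynomial $S$ is irreducible. Hence so is $\Res_w(T,S)$ over $\C(p)$. The resultant has no factor $p-c$, by Lemma \ref{quad}(b). So it is the equation at $p$, and is quadratic in $p$. The same applies at $q$, which proves \eqref{res}.

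\paragraph{The converse.}
Given $T,T',S$, define $p_{ij},q_{ij}\in\C(a,b,u_0,u_1,w_0,w_1)$ by $T$ and $T'$. The map $p\mapsto q$ obtained by varying $u$ lies in $\Lambda_{w_j}$, and depends only on $a,b,w_j$. So $S=0$ defines an element $v_j$ that does not depend on $i$. This gives the corner equations, and eliminating $w_j$ between two copies of $S$ gives the equation at $v_j$.

Similarly, the map obtained by varying $w$ depends only on $a,b,u_i$, and lies in the pencil that carries $h_{pu}\pd_p$ to $h'_{qu}\pd_q$. Equating its parameter for $j=0,1$ gives the equation at $u_i$. Neither vector field vanishes identically at any value of $u$, so the pencil always contains invertible matrices. Thus $W,W'$ are constant multiples of $h_{pu},h'_{qu}$, and the equation is of type Q.

For fixed $a$, the relation $T=0$ is M\"obius equivalent to $p=uw$ or $p=u+w$. This gives the equation at $a$, and likewise at $b$. The face variables are independent because the corner equations are quadratic. Theorem \ref{T1} is proved.\qed

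\subsection{Explicit cases}

We use the result of \cite{K1} that the systems of Table \ref{tab} satisfy CAFCC. This is an identity in the parameters, so it holds whenever no leg is constant. Their corners are then of kind (II), and each has an admissible pair.

\paragraph{Proof of Theorem \ref{T2}.}
Let $T,T'$ be admissible. The biquadratic $h_{ap}$ is not a product, so it has at most one factor $a-c$ and at most one factor $p-c'$. Send these to infinity. There are four possibilities.
\begin{itemize}
\item With neither factor, $h_{ap}$ is nondegenerate.
\item With only $p-c'$, the remaining curve gives $p$ as a function of degree two of $a$. This function has two simple poles or a double pole, so the curve is equivalent to $2p=a+a^{-1}$ or $p=a^2$.
\item With only $a-c$, the same holds with $a$ and $p$ interchanged.
\item With both factors, the remaining curve is equivalent to $ap=1$ or $a+p=0$.
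\end{itemize}
These are the entries of Table \ref{tab}. In each case the roots in $a$ are the zero and pole of the listed leg $\lc(p;a;\beta,\alpha)$, where one may take $\beta=\alpha$ in the last six cases. The discriminant $r(p)$ is, up to scale, the entry of \eqref{rs} for the listed type-A equation.

The nondegenerate biquadratic $h_{pu}$ has the same discriminant. By \eqref{leg} we may choose the coordinate $u$, and a parameter $\gamma_2$, so that
\[
\frac{du}{h_{pu}}:\frac{da}{h_{ap}}=d\log\la(p;u;\gamma_2,\alpha):-d\log\lc(p;a;\beta,\alpha).
\]
Next, $h'_{qu}$ and $h_{pu}$ have the same discriminant as functions of $u$. So we may choose $q$ and $\gamma_1$ so that
\[
\frac{dq}{h'_{qu}}:\frac{dp}{h_{pu}}=d\log\la(u;q;\alpha,\gamma_1):d\log\la(u;p;\alpha,\gamma_2).
\]
These are the ratios given by \eqref{kels} and by the type-A equation of the listed system. By Lemma \ref{quad}(b) the first determines $T$, up to a transformation of $w$. Then $h'_{uw}=h_{uw}$ and $h'_{qu}$ determine $T'$, up to a transformation of $b$.

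We must check for parameter values that make a leg of the listed system constant. In the first six cases this could happen for the parameters $(\beta,\gamma_k)$. Two terms of \eqref{three} for $T$ or $T'$ would then be opposite, up to a constant M\"obius transformation. The pencils of Lemma \ref{quad}(b) would have a common member, which is impossible for degrees $(1,1)$. The only other possibility is $(\gamma_2,\gamma_1)$. Then a transformation of $q$ makes $h'_{qu}=h_{pu}$, and so $T'=T$. In this case the identity lies in every $\Lambda_w$, and the degrees of $\Lambda_w$ are not $(1,1)$.

Suppose that $\Lambda_w$ has degrees $(0,1)$. Then $h_{pw}$ is proportional over $\C(w)$ to a form of degree one in $w$, and so has a factor $w-c$. By Lemma \ref{quad}(a) and the nondegeneracy of $h_{pu}$, some $a-c'$ divides $h_{ap}$. This happens only in the last four cases. In the first eight cases $S$ is therefore unique, and the corner is the listed one.

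In the last four cases the listed equation at $v$ is linear in $v$. If the degrees were $(1,1)$, the two coefficients of $S$ with respect to $w$ would be independent for every $v$, and that equation would be quadratic. So the degrees are $(0,1)$. They remain so in the limit $\gamma_1=\gamma_2$, since $\delta$ cannot increase under specialisation and $\Lambda_w$ is not constant. By Theorem \ref{T1} all shears occur.\qed

\paragraph{Proof of Theorem \ref{T3}(a).}
Both corners are of kind (II), because they have the same $\Phi$. For $j=0$ the pencil $\Pi_u$ comes from an ABS polynomial of type Q, and has degrees $(1,1)$. Since $n=2$ and $\det G\neq0$, the same holds for $j=1$, and $G$ is constant. We may thus use the same parameter $f$ for both corners. The relation $q_j=Mp_j$ is given by a quad polynomial $Q_j(p_j,q_j,u,f)$. Let $H_j$ be its biquadratic in $u,f$, with a suitable sign. At fixed $u$, \eqref{three} gives
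\[
\frac{df}{H_j}=\frac{dp_j}{W_j}-\frac{dq_j}{W_j'}=\frac{db}{h'^{(j)}_{bu}}-\frac{da}{h^{(j)}_{au}} .
\]
So $h^{(0)}_{au}/h^{(1)}_{au}=h'^{(0)}_{bu}/h'^{(1)}_{bu}$, and this ratio is independent of $a$. It is independent of $u$ by Lemma \ref{pencils}(b). After rescaling, $h_{au}$ and $H$ are the same for both corners.

Now $W_1$ has the same discriminant as $W_0$. By \eqref{leg}, after a transformation of $p_1$ it corresponds to a leg $\la(u;p_1;\alpha_1,\gamma_2)$ for some $\alpha_1$. By Lemma \ref{quad}(b), $h_{au}/W_1$ determines $T$ for $j=1$, up to a transformation of $w_1$. Similarly $H/W_1$ determines $Q_1$, up to a transformation of $q_1$. Constant legs are excluded as in the previous proof. So $w_1$ and $q_1$ are the same functions of $a,b,u,p_1$ as in the listed system with parameter $\alpha_1$. This determines $T'$, and determines $S$ up to a shear.\qed

\paragraph{Proof of Theorem \ref{T3}(b).}
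Interchange $u$ and $v$ in the proof of Theorem \ref{T1}. It shows that the polynomial $W$ of each pencil $\tilde\Pi_v$ is a nondegenerate biquadratic. This excludes kind (I), for which its roots are those of $R$. It excludes degrees $(0,1)$ in \eqref{S}, for which $\tilde\Pi_v$ has $\delta\le1$. It also excludes the two remaining mixed cases, whose type-B legs have a constant pole. So every corner belongs to one of the six type-A cases.

Apply part (a) at $u_0$ and at $v_0$. Three corners then agree with a single type-A system, and all six parameters are fixed. It remains to treat the corner $(1,1)$.

At $v_1$ the matrix $G$ is constant, so the corners $(0,1)$ and $(1,1)$ have the same hidden variable $w$, up to a M\"obius transformation. Put $\rho_{ij}=\pd_{u_i}p_{ij}/\pd_{v_j}p_{ij}$. Differentiating the equation at $a$ with respect to $u_0,u_1,v_0,v_1$ gives
\[
\rho_{00}\,\rho_{11}=\rho_{01}\,\rho_{10}.
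\]
So $\rho_{11}$ is the same as in the type-A system. By \eqref{three}, so is the ratio $h_{au}/h_{aw}$ for this corner. Since $h_{aw}$ is nondegenerate, Lemma \ref{quad}(b) determines $p_{11}$ up to a M\"obius transformation, and constant legs are excluded as before. The equation at $b$ determines $q_{11}$ in the same way.

All eight corner variables are now the same functions of the face variables as in the type-A system. The fourteen irreducible relations among them therefore coincide.\qed

\section{Conclusion}

For independent face variables, CAFCC and the type-Q condition on one face equation lead either to a continuous symmetry, or to the corner equations of \cite{K1} and their shears. With four equations of type Q, the six type-A systems are the only possibilities.

The classification is not unconditional. Systems with dependent face variables, and systems with no equation of type Q at $u_i$ or $v_j$, are not treated; Section \ref{sec:ex} shows that both classes contain further examples. Corners of kind (I) have been characterised by their symmetry but not listed. In the mixed cases we have not enumerated the ways of joining the corners with $i=0$ to those with $i=1$. It would also be of interest to know whether the sheared equations, such as \eqref{new}, have quadratic degree growth in the sense of \cite{GK}.

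\end{document}
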